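\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\title[Immanants of Flagged Jacobi--Trudi Matrices]{Immanants of Flagged Jacobi--Trudi Matrices Expand Positively into Schubert and Key Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{immanants, Kazhdan--Lusztig basis, Schubert polynomials, key polynomials, noncommutative Schur functions}

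\begin{document}
\maketitle

\paragraph{Abstract.}
We extend Haiman's theorem on immanants of Jacobi--Trudi matrices to flagged matrices. Every Kazhdan--Lusztig immanant, and hence every character immanant, of the flagged Jacobi--Trudi matrix of a skew shape is a nonnegative sum of key polynomials. We also find the exact condition on the rows under which these immanants are always Schubert positive. Both results come from transposing a positive expansion of Schubert polynomials in the Kazhdan--Lusztig basis. As applications we obtain inequalities among Schubert structure constants and a lift of Haiman's theorem to noncommutative symmetric functions. Finally, we answer a question of Paten and Woodruff by showing that flagged Schur $P$-polynomials need not be key positive.

\section{Introduction}\label{sec:intro}

The Jacobi--Trudi identity writes a skew Schur function as a determinant. If the sign character in this determinant is replaced by another irreducible character of the symmetric group, the result is called an \emph{immanant}. Goulden and Jackson~\cite{GJ} conjectured that immanants of Jacobi--Trudi matrices are monomial positive, and Greene~\cite{Gre} proved it. Stembridge~\cite{Ste} conjectured that they are Schur positive, and Haiman~\cite{Hai} proved this with Kazhdan--Lusztig theory. Rhoades and Skandera~\cite{RS06} recast Haiman's theorem as the Schur positivity of a finer family, the \emph{Kazhdan--Lusztig immanants}, which are indexed by permutations. Those indexed by $321$-avoiding permutations are the \emph{Temperley--Lieb immanants}~\cite{RS05}, which underlie the Schur log-concavity theorem of Lam, Postnikov, and Pylyavskyy~\cite{LPP}.

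A Jacobi--Trudi matrix is \emph{flagged} by allowing each row its own number of variables. Determinants of flagged matrices include the Schubert polynomials of vexillary permutations~\cite{Wac} and of $321$-avoiding permutations~\cite{BJS}. They are not symmetric, and the role of the Schur basis passes to the \emph{key polynomials}. Reiner and Shimozono~\cite{ReS} proved that the flagged determinant of a skew shape is key positive. Recently Paten and Woodruff~\cite{PW} used Demazure crystals to prove key positivity for the Temperley--Lieb immanants of a large class of flagged matrices.

This leaves open whether Haiman's theorem itself has a flagged version, since the Temperley--Lieb immanants span neither the Kazhdan--Lusztig immanants nor the character immanants. Such lifts cannot be taken for granted. The conjectured lifts to Demazure atoms of the Schur positivity of products of Schur functions and of LLT polynomials have both turned out to be false~\cite{Hod,Ale}.

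In this paper we show that Haiman's theorem does lift, and we determine when it lifts to the stronger property of Schubert positivity. Given integers
$$p_1\ge\cdots\ge p_n,\qquad q_1\ge\cdots\ge q_n,\qquad 1\le\phi_1\le\cdots\le\phi_n,$$
the \emph{flagged Jacobi--Trudi matrix} is
$$H(p,q,\phi)=\Big(h_{p_i-q_j}(x_1,\dots,x_{\phi_i})\Big)_{1\le i,j\le n}.$$
The matrix of a skew shape $\lambda/\nu$ has $p_i=\lambda_i-i$ and $q_j=\nu_j-j$, so in that case $p$ is strictly decreasing.

\begin{theorem}\label{thm:main}
Fix $p$ and $\phi$. The Kazhdan--Lusztig immanants $\Imm_v$ (Definition~\ref{def:imm}) behave as follows.
\begin{enumerate}
\item[(a)] The polynomial $\Imm_v H(p,q,\phi)$ is Schubert positive for every $q$ and every $v\in S_n$ if and only if
$$p_1+\phi_1\ge p_2+\phi_2\ge\cdots\ge p_n+\phi_n.$$
\item[(b)] If $p$ is strictly decreasing, then $\Imm_v H(p,q,\phi)$ is key positive for every $q$ and every $v\in S_n$, with no further condition on $\phi$.
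\end{enumerate}
\end{theorem}

The proof resembles an argument of Allen, Hallam, and Mason~\cite{AHM}. The dual immaculate function of a composition $\alpha$ is the sum
$$\sum_{i_1<\cdots<i_\ell}\ \prod_{r=1}^{\ell}x_{i_r}\,h_{\alpha_r-1}(x_{i_r},x_{i_r+1},\dots)$$
of products in nested sets of variables. They expand it positively by alternating two steps. Inserting a row preserves positivity, and a letter smaller than all earlier letters opens a new row without disturbing the old ones. They then transpose the expansion to obtain a theorem about the immaculate functions, which are determinants.

We also use two steps and a transposition, but our target is the Kazhdan--Lusztig basis. We know no insertion algorithm for that basis, so we carry out the steps with modules in category $\cO$. The first step is then Haiman's argument, and the second is what allows the number of variables to change from row to row. A lemma of Watanabe~\cite{Wat} takes us from nested products to arbitrary Schubert polynomials. The outcome, which we have not seen stated before, is the following. Here $\mu\circ w=(\mu_{w(1)},\dots,\mu_{w(n)})$, and $[z^\gamma]F$ is the coefficient of $z^\gamma$ in $F$.

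\begin{theorem}\label{thm:KL}
For every Schubert polynomial $\Sch_\sigma$ and all integers $\mu_1\ge\cdots\ge\mu_n\ge0$, the element
$$\sum_{w\in S_n}\big([z^{\mu\circ w}]\,\Sch_\sigma(z)\big)\,w$$
is a nonnegative integer combination of the Kazhdan--Lusztig basis of $\Z S_n$.
\end{theorem}

Section~\ref{sec:background} collects the definitions and the published results that we use. Section~\ref{sec:steps} carries out the two steps and proves Theorem~\ref{thm:KL}. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}, and we draw consequences for character immanants, for Schubert structure constants, and for $NSym$. Section~\ref{sec:shifted} answers the question of Paten and Woodruff on shifted shapes, and Section~\ref{sec:future} lists some problems that remain.

\section{Background}\label{sec:background}

We write $h_a^{(k)}$ for the complete homogeneous polynomial $h_a(x_1,\dots,x_k)$, which is zero when $a<0$. A polynomial is \emph{positive} in a basis if all of its coefficients in that basis are nonnegative integers. The length of a permutation $w$ is $\ell(w)$, the simple transpositions are $s_i$, and $w_0$ is the longest element of the symmetric group under discussion.

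Let $\partial_iF=(F-s_iF)/(x_i-x_{i+1})$ and $\pi_iF=\partial_i(x_iF)$. The \emph{Schubert polynomials} are defined by $\Sch_{w_0}=x_1^{N-1}x_2^{N-2}\cdots x_{N-1}$ for $w_0\in S_N$, and by $\Sch_{\sigma s_i}=\partial_i\Sch_\sigma$ when $\sigma(i)>\sigma(i+1)$. The \emph{key polynomials} are defined by $\kappa_\gamma=x^\gamma$ when $\gamma$ is a partition, and by $\kappa_{s_i\gamma}=\pi_i\kappa_\gamma$ when $\gamma_i>\gamma_{i+1}$. Using $\pi_i-1$ in place of $\pi_i$ gives the \emph{Demazure atoms} $\mathcal A_\gamma$. Each of these families is a basis of $\Z[x_1,x_2,\dots]$. Every $\pi_i$ sends key polynomials to key polynomials, and every Schubert polynomial is key positive~\cite{ReS}.

We need three more standard facts about Schubert polynomials.

\begin{proposition}[\cite{Mac,Man}]\label{prop:schubert}
\leavevmode
\begin{enumerate}
\item A product of Schubert polynomials is Schubert positive.
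\item For each partition $\lambda$ there is a permutation $d$ with $\Sch_d(z)=z^\lambda$, and
$$\prod_i\prod_{j=1}^{\lambda_i}(z_i+y_j)=\sum_{t}\Sch_{td}(z)\,\Sch_t(y),$$
where the sum is over all permutations $t$ with $\ell(td)=\ell(d)-\ell(t)$.
\item Let $I_N\subset\Z[x_1,\dots,x_N]$ be the ideal generated by the symmetric polynomials without constant term. The $\Sch_\sigma$ with $\sigma\in S_N$ form a basis modulo $I_N$, and every other Schubert polynomial in $x_1,\dots,x_N$ lies in $I_N$. For $t\in S_N$ we have $\Sch_t(-x_N,\dots,-x_1)\equiv\Sch_{w_0tw_0}(x)$ modulo $I_N$.
\end{enumerate}
\end{proposition}

Let $P_{w,v}$ denote the Kazhdan--Lusztig polynomials of $S_n$. The \emph{Kazhdan--Lusztig basis} of $\Z S_n$ consists of the elements $C_v=\sum_wP_{w,v}(1)\,w$. Set
$$f_v(w)=(-1)^{\ell(w)-\ell(v)}P_{w_0w,\,w_0v}(1),$$
which is zero unless $w\ge v$ in Bruhat order. The matrices $(f_v(w))_{v,w}$ and $(P_{w,v}(1))_{w,v}$ are inverse to each other~\cite{KL}. Hence the coefficient of $C_v$ in $\sum_w m(w)\,w$ is $\sum_wf_v(w)m(w)$.

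\begin{definition}[\cite{RS06}]\label{def:imm}
For an $n\times n$ matrix $A=(a_{ij})$ and $w\in S_n$, let $A_w=a_{1,w(1)}a_{2,w(2)}\cdots a_{n,w(n)}$. The \emph{Kazhdan--Lusztig immanant} indexed by $v\in S_n$ is
$$\Imm_vA=\sum_{w\in S_n}f_v(w)A_w.$$
\end{definition}

The identity permutation gives the determinant. Inverting the definition yields
\begin{equation}\label{eq:invert}
A_w=\sum_{v\in S_n}P_{w,v}(1)\Imm_vA.
\end{equation}

Next we recall category $\cO$. Let $\g_n=\mathfrak{gl}_n(\C)$, let $\bo_n$ be its subalgebra of upper triangular matrices, and let $\rho=(0,-1,\dots,1-n)$. We write $\cO_n$ for the category of modules in the BGG category of $\g_n$ whose weights lie in $\Z^n$. For $\gamma\in\Z^n$, let $M(\gamma)$ be the Verma module of highest weight $\gamma-\rho$. Its simple quotient is $L(\gamma)$ and its dual is $M(\gamma)^\vee$.

\begin{proposition}[{\cite[Chapters 1, 3, 7, 8]{Hum}}]\label{prop:O}
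\leavevmode
\begin{enumerate}
\item Every module in $\cO_n$ has finite length. The category is a direct sum of blocks, one for each $S_n$-orbit in $\Z^n$, and $M(\gamma)$ lies in the block of the orbit of $\gamma$.
\item The tensor product of a projective module and a finite-dimensional module is projective.
\item The modules $M(\gamma)$ and $M(\gamma)^\vee$ have the same class in the Grothendieck group. If $X$ has a filtration by Verma modules, then $M(\gamma)$ occurs in it $\dim\Hom(X,M(\gamma)^\vee)$ times.
\item If $\gamma_i>\gamma_{i+1}$, then $M(s_i\gamma)$ embeds in $M(\gamma)$.
\item For each weakly decreasing $\mu\in\Z^n$ and each $v\in S_n$, there is a module $L_{\mu,v}$ in $\cO_n$, possibly zero, whose class is $\sum_wf_v(w)[M(\mu\circ w)]$. If $\mu$ is strictly decreasing, then $L_{\mu,v}=L(\mu\circ v)$.
\end{enumerate}
\end{proposition}

For strictly decreasing $\mu$, part (5) is the Kazhdan--Lusztig conjecture, proved in~\cite{BB,BK}. For general $\mu$, choose a strictly decreasing $\mu'$ and apply the translation functor from $\mu'$ to $\mu$. This functor is exact and sends $M(\mu'\circ w)$ to $M(\mu\circ w)$.

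A \emph{polynomial $\bo_n$-module} is a finite-dimensional $\bo_n$-module $E$ which is the sum of its weight spaces $E_\gamma$ with $\gamma\in\N^n$. Its character is $\ch E=\sum_\gamma(\dim E_\gamma)z^\gamma$. For example, if $k\le n$, then the span $\C^k$ of the first $k$ coordinate vectors is a polynomial $\bo_n$-module.

Kra\'skiewicz and Pragacz~\cite{KP} constructed, for each $\sigma\in S_N$, a polynomial $\bo_N$-module $\mathcal S_\sigma$ with character $\Sch_\sigma(z)$. We use only the following property of these modules.

\begin{proposition}[{\cite[Section 4]{Wat}}]\label{prop:wat}
For $\sigma\in S_N$, let $l_j$ be the number of $i<j$ with $\sigma(i)>\sigma(j)$. There is an exact sequence of $\bo_N$-modules
$$0\longrightarrow\mathcal S_\sigma\longrightarrow\bigotimes_{j=2}^N{\textstyle\bigwedge^{l_j}}\C^{j-1}\longrightarrow R_\sigma\longrightarrow0$$
in which $R_\sigma$ has a filtration whose successive quotients are modules $\mathcal S_\tau$, where $\tau\in S_N$ and $\tau^{-1}$ is lexicographically larger than $\sigma^{-1}$.
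\end{proposition}

For example, when $\sigma=312$ the middle term is $\C^1\otimes\C^2$. Its character $z_1^2+z_1z_2$ is $\Sch_{312}+\Sch_{231}$.

\section{A Row-by-Row Construction}\label{sec:steps}

For a polynomial $\bo_n$-module $E$, set
$$\Delta_n(E)=U(\g_n)\otimes_{U(\bo_n)}(E\otimes\C_{-\rho}),$$
where $\C_{-\rho}$ is one-dimensional of weight $-\rho$. The functor $\Delta_n$ is exact. Since $E$ has a filtration with one-dimensional quotients, $\Delta_n(E)$ has a filtration by Verma modules in which $M(\gamma)$ occurs $\dim E_\gamma$ times.

\begin{definition}
A polynomial $\bo_n$-module $E$ is \emph{admissible} if $\Delta_n(E)$ is projective in $\cO_n$.
\end{definition}

Admissibility is the property that we carry through the construction. It implies the positivity that we want.

\begin{lemma}\label{lem:coeff}
If $E$ is admissible, $\mu\in\Z^n$ is weakly decreasing, and $v\in S_n$, then
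$$\sum_{w\in S_n}f_v(w)\,[z^{\mu\circ w}]\ch E=\dim\Hom\big(\Delta_n(E),L_{\mu,v}\big).$$
\end{lemma}

\begin{proof}
Because $\Delta_n(E)$ is projective, the number $\dim\Hom(\Delta_n(E),X)$ is an additive function of the class of $X$. By Proposition~\ref{prop:O}(3), its value on $[M(\gamma)]=[M(\gamma)^\vee]$ is $\dim E_\gamma$. Now apply Proposition~\ref{prop:O}(5).
\end{proof}

The first step corresponds to the insertion of a row. It multiplies the character by a symmetric polynomial in all of the variables that are present.

\begin{lemma}\label{lem:insert}
If $E$ is an admissible $\bo_n$-module, then so is $\bigwedge^a\C^n\otimes E$ for every $a\ge0$.
\end{lemma}

\begin{proof}
The space $V=\bigwedge^a\C^n$ is a $\g_n$-module, so the tensor identity gives $\Delta_n(V\otimes E)\cong V\otimes\Delta_n(E)$. This module is projective by Proposition~\ref{prop:O}(2).
\end{proof}

The second step corresponds to the opening of a new row. Deleting the last row and column is a homomorphism $\bo_n\to\bo_{n-1}$, through which every $\bo_{n-1}$-module becomes a $\bo_n$-module with the same character. Each weight acquires a new last entry $0$. The proof depends on the fact that no old entry is smaller than this new one.

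\begin{lemma}\label{lem:newrow}
An admissible $\bo_{n-1}$-module $E$ is also admissible as a $\bo_n$-module.
\end{lemma}

\begin{proof}
Let $\cO_n^+$ be the sum of the blocks whose orbits lie in $\N^n$. The Verma filtration of $\Delta_n(E)$ shows that it belongs to $\cO_n^+$. It is therefore enough to prove that $\Hom(\Delta_n(E),-)$ is exact on $\cO_n^+$.

Let $X$ be in $\cO_n^+$. Its composition factors are modules $L(\gamma)$ with $\gamma\in\N^n$. Every weight of $L(\gamma)$ is obtained from $\gamma-\rho$ by subtracting positive roots, and subtracting a positive root never decreases the last coordinate. Hence every weight $\beta$ of $X$ satisfies
\begin{equation}\label{eq:last}
\beta_n\ge-\rho_n.
\end{equation}
Let $X'$ be the sum of the weight spaces for which equality holds in~\eqref{eq:last}. It is a module for the upper left block $\g_{n-1}$, and the functor $X\mapsto X'$ is exact.

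We check that $X'$ lies in $\cO_{n-1}$. By the Poincar\'e--Birkhoff--Witt theorem, $M(\gamma)'$ equals $M(\gamma_1,\dots,\gamma_{n-1})$ if $\gamma_n=0$, and it is zero if $\gamma_n>0$. Thus $X'$ is a weight module with a finite filtration by quotients of Verma modules, as required.

A $\bo_n$-homomorphism $E\otimes\C_{-\rho}\to X$ preserves weights, so its image lies in $X'$. Conversely, every $\bo_{n-1}$-homomorphism $E\otimes\C_{-\rho}\to X'$ is a $\bo_n$-homomorphism into $X$. Indeed, the matrix unit $e_{nn}$ acts by $-\rho_n$ on both spaces. For $i<n$, the matrix unit $e_{in}$ acts by zero on $E\otimes\C_{-\rho}$ by definition. It also annihilates $X'$, by~\eqref{eq:last}, because it lowers the last coordinate of a weight. Frobenius reciprocity now gives a natural isomorphism
$$\Hom_{\g_n}\big(\Delta_n(E),X\big)\cong\Hom_{\g_{n-1}}\big(\Delta_{n-1}(E),X'\big).$$
The right side is exact in $X$, since $\Delta_{n-1}(E)$ is projective.
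\end{proof}

Alternating the two steps produces all nested products of exterior powers.

\begin{proposition}\label{prop:nested}
If $1\le k_1,\dots,k_r\le n$, then $\bigwedge^{a_1}\C^{k_1}\otimes\cdots\otimes\bigwedge^{a_r}\C^{k_r}$ is an admissible $\bo_n$-module.
\end{proposition}

\begin{proof}
We use induction on $n$, allowing the empty product. The category $\cO_1$ is semisimple, which settles $n=1$. For $n>1$, the product of the factors with $k_i<n$ is an admissible $\bo_{n-1}$-module by induction. It is an admissible $\bo_n$-module by Lemma~\ref{lem:newrow}. Lemma~\ref{lem:insert} then adds the factors with $k_i=n$ one at a time.
\end{proof}

A Schubert polynomial is in general a signed sum of the characters of such products. The signs are handled by the next lemma.

\begin{lemma}\label{lem:split}
Let $0\to E_1\to E_2\to E_3\to0$ be an exact sequence of polynomial $\bo_n$-modules with $E_3$ admissible. Then $E_1$ is admissible if and only if $E_2$ is.
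\end{lemma}

\begin{proof}
The sequence remains exact after applying $\Delta_n$, and it then splits because $\Delta_n(E_3)$ is projective. Hence $\Delta_n(E_2)\cong\Delta_n(E_1)\oplus\Delta_n(E_3)$.
\end{proof}

The descending induction below follows the one that Watanabe uses for tensor products in~\cite{Wat}.

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
Choose $N\ge n$ with $\sigma\in S_N$. For a polynomial $\bo_N$-module $E$, let $\overline E$ be the sum of the weight spaces $E_\gamma$ with $\gamma_{n+1}=\cdots=\gamma_N=0$. This is a polynomial module for the upper left block $\bo_n$. The functor $E\mapsto\overline E$ is exact. It commutes with tensor products because all weights are nonnegative, and it sends $\bigwedge^a\C^k$ to $\bigwedge^a\C^{\min(k,n)}$.

We claim that $\overline{\mathcal S}_\sigma$ is admissible for every $\sigma\in S_N$, and we argue by descending induction on $\sigma^{-1}$ in lexicographic order. Apply the functor to the sequence of Proposition~\ref{prop:wat}. The module $\overline R_\sigma$ is zero or is filtered by modules that are admissible by induction, so it is admissible by Lemma~\ref{lem:split}. The middle term is admissible by Proposition~\ref{prop:nested}. Another application of Lemma~\ref{lem:split} proves the claim.

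The character of $\overline{\mathcal S}_\sigma$ is $\Sch_\sigma(z_1,\dots,z_n,0,\dots,0)$. By Lemma~\ref{lem:coeff}, the coefficient of $C_v$ in the element of the theorem is therefore
\begin{equation}\label{eq:KL}
\sum_{w\in S_n}f_v(w)\,[z^{\mu\circ w}]\,\Sch_\sigma=\dim\Hom\big(\Delta_n(\overline{\mathcal S}_\sigma),L_{\mu,v}\big),
\end{equation}
which is a nonnegative integer.
\end{proof}

\section{Proof of the Main Theorem and Its Consequences}\label{sec:proof}

We begin with an example. For $p=(4,3,2)$, $q=(2,1,0)$, and $\phi=(1,2,3)$, the matrix is
$$H=\begin{pmatrix}x_1^2&x_1^3&x_1^4\\ h_1^{(2)}&h_2^{(2)}&h_3^{(2)}\\ 1&h_1^{(3)}&h_2^{(3)}\end{pmatrix}.$$
Here $p+\phi=(5,5,5)$, so Theorem~\ref{thm:main}(a) applies. For $v=213$ we find
\begin{align*}
\Imm_{213}H&=H_{213}-H_{231}-H_{312}+H_{321}\\
&=x_1^4(x_2^2+x_2x_3+x_3^2)+x_1^3(x_2^2x_3+x_2x_3^2)\\
&=\Sch_{51423}+\Sch_{42513}.
\end{align*}

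\subsection{Proof of the main theorem and a result about coefficients}

The transposition exchanges Schubert coefficients of nested products with monomial coefficients of Schubert polynomials. This duality is known; see Kirillov and Maeno~\cite{KM} and Bergeron and Sottile~\cite{BS}. We derive the form that we need.

\begin{lemma}\label{lem:transpose}
Let $N\ge\phi_n$ and $\lambda=(N-\phi_1,\dots,N-\phi_n)$. For each $\sigma\in S_N$ there is a polynomial $F_\sigma(z_1,\dots,z_n)$, which is a Schubert polynomial or zero, such that
$$h_{a_1}^{(\phi_1)}\cdots h_{a_n}^{(\phi_n)}\equiv\sum_{\sigma\in S_N}\big([z^{\lambda-a}]F_\sigma\big)\,\Sch_\sigma(x)\pmod{I_N}$$
for all $a\in\Z^n$.
\end{lemma}

\begin{proof}
Modulo $I_N$ we have $\prod_{j=1}^N(1-x_ju)\equiv1$, and so $\sum_bh_b^{(k)}u^b\equiv\prod_{j=k+1}^N(1-x_ju)$. Put $y_j=-x_{N+1-j}$. Then, for every integer $b$,
$$h_b^{(\phi_i)}\equiv[z_i^{\lambda_i-b}]\prod_{j=1}^{\lambda_i}(z_i+y_j).$$
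The product in the lemma is thus congruent to $[z^{\lambda-a}]\prod_i\prod_{j\le\lambda_i}(z_i+y_j)$.

Since $\lambda$ is a partition, we may expand this double product by Proposition~\ref{prop:schubert}(2). Schubert polynomials have nonnegative coefficients, so each term involves only $z_1,\dots,z_n$ and $y_1,\dots,y_N$. By Proposition~\ref{prop:schubert}(3), the terms with $t\notin S_N$ vanish modulo $I_N$, and in the others $\Sch_t(y)\equiv\Sch_{w_0tw_0}(x)$. Given $\sigma$, let $t=w_0\sigma w_0$. We take $F_\sigma=\Sch_{td}(z)$ if $\ell(td)=\ell(d)-\ell(t)$, and $F_\sigma=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H=H(p,q,\phi)$.

(a) $(\Leftarrow)$ Adding one constant to all entries of $p$ and $q$ does not change $H$, so we assume that these entries are nonnegative. Choose $N\ge\phi_n$ so large that every Schubert polynomial occurring in $\Imm_vH$ is indexed by an element of $S_N$. The Schubert coefficients of $\Imm_vH$ can then be computed modulo $I_N$.

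Let $\mu=(N+q_1,\dots,N+q_n)$. The product $H_w$ is the product in Lemma~\ref{lem:transpose} with $a=p-q\circ w$, and for this $a$ we have
$$\lambda-a=\mu\circ w-(p+\phi).$$
Consequently, the coefficient of $\Sch_\sigma(x)$ in $\Imm_vH$ is
\begin{equation}\label{eq:coefficient}
\sum_{w\in S_n}f_v(w)\,[z^{\mu\circ w}]\big(z^{p+\phi}F_\sigma\big).
\end{equation}
By hypothesis $p+\phi$ is a partition, so $z^{p+\phi}$ is a Schubert polynomial. Hence $z^{p+\phi}F_\sigma$ is Schubert positive by Proposition~\ref{prop:schubert}(1). Equation~\eqref{eq:KL} now shows that~\eqref{eq:coefficient} is a nonnegative integer.

$(\Rightarrow)$ Suppose that $p_i+\phi_i<p_{i+1}+\phi_{i+1}$ for some $i$. Set $k=\phi_i$, $l=\phi_{i+1}$, and $g=p_i-p_{i+1}$, so that $l>k+g$. Choose a weakly decreasing $q$ and a permutation $w$ with
$$q\circ w=(p_1,\dots,p_{i-1},\ p_{i+1},\ p_{i+1}-1,\ p_{i+2},\dots,p_n).$$
Then $w(i)<w(i+1)$, and
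\begin{equation}\label{eq:bad}
H_w-H_{ws_i}=h_g^{(k)}h_1^{(l)}-h_{g+1}^{(k)}.
\end{equation}
We have $h_g^{(k)}=\Sch_c$ for a permutation $c\in S_{k+g}$, and $h_1^{(l)}=\Sch_{s_l}$. Since $c$ fixes every integer that is at least $l$, Monk's rule gives $h_g^{(k)}h_1^{(l)}=\Sch_{cs_l}$. The polynomial $h_{g+1}^{(k)}$ is a different Schubert polynomial, as it does not involve $x_l$. So~\eqref{eq:bad} is not Schubert positive.

On the other hand, let $\mu$ be strictly decreasing. By Proposition~\ref{prop:O}(5), the number $P_{w,v}(1)$ is the multiplicity of $L(\mu\circ v)$ in $M(\mu\circ w)$. Proposition~\ref{prop:O}(4) then gives $P_{w,v}(1)\ge P_{ws_i,v}(1)$ for every $v$. By~\eqref{eq:invert}, the polynomial~\eqref{eq:bad} is a nonnegative combination of the $\Imm_vH$, so one of them fails to be Schubert positive.

(b) We use induction on $\phi_1+\cdots+\phi_n$. If $p+\phi$ is weakly decreasing, then $\Imm_vH$ is Schubert positive by (a), and hence key positive. Otherwise there is an $i$ with
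$$\phi_{i+1}-\phi_i>p_i-p_{i+1}\ge1.$$
Let $k=\phi_{i+1}-1$, and let $\phi'$ be obtained from $\phi$ by replacing $\phi_{i+1}$ with $k$. Since $\phi_i<k$, the sequence $\phi'$ is weakly increasing and takes the value $k$ only in position $i+1$.

The entries of $H(p,q,\phi')$ outside row $i+1$ are therefore symmetric in $x_k$ and $x_{k+1}$, and multiplication by them commutes with $\pi_k$. In row $i+1$ we have $\pi_kh_a^{(k)}=h_a^{(k+1)}$. It follows that
$$\Imm_vH=\pi_k\Imm_vH(p,q,\phi').$$
The immanant on the right is key positive by induction, and $\pi_k$ preserves key positivity.
\end{proof}

The hypothesis in (b) cannot simply be dropped. For $p=(1,1)$, $q=(1,0)$, and $\phi=(1,2)$, the determinant is $x_2=\kappa_{01}-\kappa_{10}$.

Theorem~\ref{thm:KL} also bounds the coefficients of Schubert polynomials from below. Recall that the \emph{code} of $\sigma$ is the sequence whose $i^{th}$ entry counts the $j>i$ with $\sigma(j)<\sigma(i)$.

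\begin{cor}\label{cor:bound}
Let $\mu_1>\cdots>\mu_n\ge0$, and let $\sigma$ be the permutation with code $\mu\circ v$. Then $[z^{\mu\circ u}]\,\Sch_\sigma\ge P_{u,v}(1)$ for all $u\in S_n$.
\end{cor}

\begin{proof}
Order monomials by comparing the last exponent in which they differ. The largest monomial of $\Sch_\sigma$ is $z^{\mu\circ v}$, and its coefficient is $1$~\cite{Mac}. If $w>v$ in Bruhat order, then $z^{\mu\circ w}$ is larger than $z^{\mu\circ v}$, and so it does not occur. The left side of~\eqref{eq:KL} therefore equals $1$. Thus the element in Theorem~\ref{thm:KL} is $C_v$ plus a nonnegative combination of other basis elements, and we compare coefficients of $u$.
\end{proof}

For example, $\mu=(3,2,1,0)$ and $v=3412$ give $\sigma=216534$. The coefficient of $z_1^3z_2^2z_3$ in $\Sch_\sigma$ is $2$, which equals $P_{1234,3412}(1)$. The key polynomial $\kappa_{1032}$ has the same largest monomial, but it contains $z_1^3z_2^2z_3$ only once. So Theorem~\ref{thm:KL} does not extend to key polynomials.

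\subsection{Connections to Schur positivity}

When $\phi$ is constant, the condition in Theorem~\ref{thm:main}(a) always holds and the immanants are symmetric polynomials. The Schubert expansion of a symmetric polynomial is its Schur expansion, so we recover the theorem of Haiman~\cite{Hai} in the form given in~\cite{RS06}. His result on character immanants extends as well.

\begin{cor}\label{cor:character}
Let $\chi$ be an irreducible character of $S_n$, and let $H=H(p,q,\phi)$. Then $\sum_w\chi(w)H_w$ is Schubert positive if $p+\phi$ is weakly decreasing, and it is key positive if $p$ is strictly decreasing.
\end{cor}

\begin{proof}
By~\eqref{eq:invert}, the sum equals $\sum_v\chi(C_v)\Imm_vH$. The integers $\chi(C_v)$ are nonnegative~\cite[Lemma 1.1]{Hai}, so Theorem~\ref{thm:main} applies.
\end{proof}

We next lift Schur log-concavity to Schubert polynomials. Let $I=\{i_1<\cdots<i_k\}$ and $J=\{j_1<\cdots<j_k\}$ be sets of positive integers with $i_r<j_r$ for all $r$. Let $w(I,J)$ be the permutation that sends each $i_r$ to $j_r$ and is increasing on the complement of $I$. These are exactly the $321$-avoiding permutations with $k$ excedances. For two sets of size $k$, we write $\vee$ and $\wedge$ for their termwise maximum and minimum.

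\begin{cor}\label{cor:lpp}
For any two $321$-avoiding permutations $w(I,J)$ and $w(I',J')$ with $k$ excedances, the difference
$$\Sch_{w(I\vee I',\,J\vee J')}\,\Sch_{w(I\wedge I',\,J\wedge J')}-\Sch_{w(I,J)}\,\Sch_{w(I',J')}$$
is Schubert positive.
\end{cor}

\begin{proof}
By \cite[Theorem 2.2]{BJS} and the flagged Jacobi--Trudi identity~\cite{Wac}, the polynomial $\Sch_{w(I,J)}$ is the minor $D_{I,J}$, with rows $I$ and columns $J$, of the matrix $\big(h_{j-i}^{(i)}\big)_{i,j\ge1}$.

For any matrix, the expression
$$D_{I\vee I',J\vee J'}D_{I\wedge I',J\wedge J'}-D_{I,J}D_{I',J'}$$
is a sum of Temperley--Lieb immanants of the $2k\times2k$ matrix whose rows and columns are indexed by the multiset unions $I\cup I'$ and $J\cup J'$ in increasing order; see~\cite{RS05} and the proof of \cite[Theorem 5]{LPP}. In our case this matrix is $H(p,q,\phi)$, where $\phi=-p$ lists $I\cup I'$ and $-q$ lists $J\cup J'$. Since $p+\phi=0$, Theorem~\ref{thm:main}(a) applies.
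\end{proof}

Each coefficient in Corollary~\ref{cor:lpp} gives an inequality between two Schubert structure constants of the complete flag variety.

\subsection{Immanants in $NSym$}

The algebra $NSym$ of noncommutative symmetric functions is freely generated by $\mathbf h_1,\mathbf h_2,\dots$, and we set $\mathbf h_0=1$ and $\mathbf h_a=0$ for $a<0$. It is dual to the algebra of quasisymmetric functions under the pairing $\langle\mathbf h_{a_1}\cdots\mathbf h_{a_n},F\rangle=[z^a]F$. The \emph{Young noncommutative Schur functions} $\hat{\mathbf s}_\beta$ form the basis dual to the Young quasisymmetric Schur functions $\hat{\mathscr S}_\beta$. By~\cite{HLMvW,LMvW},
\begin{equation}\label{eq:YQS}
\hat{\mathscr S}_\beta(z_1,\dots,z_n)=\sum_\gamma\mathcal A_{\gamma^{rev}}(z_n,\dots,z_1),
\end{equation}
where the sum is over all $\gamma\in\N^n$ whose nonzero entries form the composition $\beta$, and $\gamma^{rev}$ is the reverse of $\gamma$.

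The immaculate function of a partition $\lambda$ is a noncommutative Jacobi--Trudi determinant~\cite{BBSSZ}, and it equals $\hat{\mathbf s}_\lambda$~\cite{AHM}. Positivity persists for all skew shapes and all Kazhdan--Lusztig immanants.

\begin{theorem}\label{thm:NSym}
If $p_1>\cdots>p_n$, $q_1\ge\cdots\ge q_n$, and $v\in S_n$, then
$$\sum_{w\in S_n}f_v(w)\,\mathbf h_{p_1-q_{w(1)}}\mathbf h_{p_2-q_{w(2)}}\cdots\mathbf h_{p_n-q_{w(n)}}$$
is positive in the Young noncommutative Schur basis.
\end{theorem}

\begin{proof}
The nonsymmetric Cauchy identity of Lascoux~\cite{Las} reads
$$\prod_{1\le j\le i\le n}\frac1{1-x_jz_i}=\sum_{\gamma\in\N^n}\kappa_\gamma(x)\,\mathcal A_{\gamma^{rev}}(z_n,\dots,z_1).$$
Hence $[z^a]\mathcal A_{\gamma^{rev}}(z_n,\dots,z_1)$ is the coefficient of $\kappa_\gamma$ in $h_{a_1}^{(1)}\cdots h_{a_n}^{(n)}$. The coefficient of $\hat{\mathbf s}_\beta$ in our sum is its pairing with $\hat{\mathscr S}_\beta$. By~\eqref{eq:YQS}, this pairing is a sum of key coefficients of $\Imm_vH(p,q,(1,2,\dots,n))$. These are nonnegative by Theorem~\ref{thm:main}(b).
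\end{proof}

\section{Flagged Shifted Shapes}\label{sec:shifted}

Schur $P$-functions are Schur positive, and one might expect a flagged version of this fact too. A \emph{shifted tableau} has entries in $1'<1<2'<2<\cdots$ that weakly increase along rows and columns. No primed letter is repeated in a row or lies on the diagonal, and no unprimed letter is repeated in a column. The \emph{flagged $P$-polynomial} $P_\lambda^\phi$ is the generating function of the shifted tableaux of shape $\lambda$ whose entries in row $i$ are at most $\phi_i$.

Paten and Woodruff \cite[Problem 7.2]{PW} ask whether these polynomials are key positive and whether the tableaux assemble into Demazure crystals. The second property would imply the first, so the following example answers both questions negatively.

\begin{proposition}
We have $P_{(2,1)}^{(3,4)}=\kappa_{0021}+\kappa_{0111}-\kappa_{1110}$.
\end{proposition}

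\begin{proof}
Let $X=(x_1,x_2,x_3)$. The second row consists of one diagonal cell. Separating the tableaux in which this cell contains $4$, we get
$$P_{(2,1)}^{(3,4)}=P_{21}(X)+x_4P_2(X)=s_{21}(X)+x_4s_2(X)+x_4s_{11}(X).$$
On the other hand,
\begin{align*}
\kappa_{0021}&=\pi_2\pi_1\big(x_1^2(x_2+x_3+x_4)\big)=s_{21}(X)+x_4s_2(X),\\
\kappa_{0111}&=s_{111}(x_1,x_2,x_3,x_4)=x_1x_2x_3+x_4s_{11}(X),
\end{align*}
and $\kappa_{1110}=x_1x_2x_3$.
\end{proof}

\section{Future Directions}\label{sec:future}

Equations~\eqref{eq:KL} and~\eqref{eq:coefficient} express our coefficients as sums of dimensions. They do not give a combinatorial rule of the kind that the recording tableaux of~\cite{AHM} provide.

\begin{question}
Is there an insertion algorithm whose recording tableaux count the Schubert coefficients in Theorem~\ref{thm:main}(a), at least for Temperley--Lieb immanants?
\end{question}

Theorem~\ref{thm:main} classifies the pairs $(p,\phi)$ that always give Schubert positivity. For key positivity it gives two sufficient conditions, and we do not have a classification when $p$ has repeated entries.

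\begin{question}
For which pairs $(p,\phi)$ is $\Imm_vH(p,q,\phi)$ key positive for all $q$ and $v$?
\end{question}

The determinantal formula used in Corollary~\ref{cor:lpp} has a version for double Schubert polynomials. We do not know whether the corollary remains true in equivariant cohomology.

\end{document}
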